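# Free multiplicities on graphic arrangements and free deformations of the braid arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero we classify the free multiplicities on every graphic arrangement, and in particular on the braid arrangement of every rank. Freeness is decided by a greedy elimination of vertices, which also produces the exponents and a basis. This proves DiPasquale's conjecture on free multi-braid arrangements. As a consequence we classify the free deformations $\{x_i-x_j=a : a\in A_{ij}\}$ of the braid arrangement, for arbitrary finite sets $A_{ij}$.

## 1. Introduction

Let $K$ be a field of characteristic zero and $V$ a finite set. Put $S=K[x_i:i\in V]$ and $\alpha_{ij}=x_i-x_j$. A *multiplicity* $m$ assigns a number $m_{ij}=m_{ji}\in\mathbb N=\{0,1,\dots\}$ to each pair of distinct vertices. The pairs with $m_{ij}>0$ form a graph $G=G(m)$. The module of logarithmic derivations of the corresponding graphic multiarrangement is
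$$D(m)=\{f\in S^V:\ \alpha_{ij}^{m_{ij}}\mid f_i-f_j\text{ for all }i\ne j\}.$$
We call $m$ *free* if $D(m)$ is a free $S$-module. In that case $D(m)$ has a homogeneous basis containing $\mathbf 1=(1,\dots,1)$, and $\exp(m)$ denotes the multiset of degrees of the other $|V|-1$ basis elements. The braid arrangement is the case where all $m_{ij}>0$.

For distinct $v,j,k$ put
$$g(v;j,k)=m_{vj}+m_{vk}-m_{jk}.$$
The multiplicity is *balanced* if all these numbers are at least $-1$. A vertex $v$ is *free* if $g(v;j,k)\le1$ for all distinct neighbours $j,k$ of $v$ in $G$.

### Previous results

If all $m_{ij}\le1$, then $m$ is free exactly when $G$ is chordal (Stanley; see [ER]). Constant multiplicities are free [Ter], and the exponents on $A_2$ are known [Wak]. Adding a free vertex preserves freeness [ATW, DiP18]. Abe, Nuida and Numata [ANN] decided freeness for balanced multiplicities of the form
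$$m_{ij}=n_i+n_j+\varepsilon_{ij},\qquad n_i\in\mathbb N,\quad \varepsilon_{ij}\in\{-1,0,1\},$$
now called *ANN multiplicities*.

All free multiplicities were determined on the deleted $A_3$ arrangement by Abe [Abe07], and on $A_3$ by DiPasquale, Francisco, Mermin and Schweig [DFMS]. In higher rank the best result I know is due to DiPasquale [DiP18]: a free *balanced* multiplicity on a braid arrangement is an ANN multiplicity. He conjectured that every free multiplicity on a braid arrangement has a free vertex or is an ANN multiplicity (Conjecture 6.7 of the arXiv version).

For deformations of the braid arrangement, freeness has been characterized in particular families, for example in [Ath, ANN, Abe11, ATT]. For arbitrary sets $A_{ij}$, Liang, Wang and Zhou [LWZ] recently proved that chordality of the underlying graph is necessary.

### New results

**Definition.** A free vertex is called *removable of level $0$*. For an integer $c\ge1$, a vertex $v$ is *removable of level $c$* if $m_{vj}\ge c$ for all $j\ne v$ and
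$$|g(v;j,k)-2c|\le1\quad\text{for all distinct }j,k\ne v .$$

**Theorem A.** *Let $m$ be any multiplicity, with $|V|\ge2$.*

1. *Let $v$ be removable of level $c$, and let $m'=m|_{V-v}$. Then $m$ is free if and only if $m'$ is free, and in that case*
$$\exp(m)=\{d+c:d\in\exp(m')\}\cup\Big\{\sum_{j\ne v}m_{vj}-(|V|-2)c\Big\}.$$
2. *If $m$ is free and $G$ is $2$-connected, then $m$ has a removable vertex.*

*Consequently, $m$ is free if and only if $m|_U$ has a removable vertex for every $U\subseteq V$ such that $G[U]$ is $2$-connected.*

Here $2$-connected graphs have at least three vertices. To test freeness, repeatedly split $G$ into blocks and delete any removable vertex of a block. The multiplicity is free exactly when this process never gets stuck on a $2$-connected block. This takes $O(|V|^4)$ arithmetic operations.

There is also a description by forbidden configurations. For $s\in\mathbb Z^V$ put $m^s_{ij}=m_{ij}-s_i-s_j$, and define two graphs on $V$:
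$$G_s^+=\{ij:m^s_{ij}\ge1\},\qquad G_s^-=\{ij:m^s_{ij}\le-1\}.$$
An edge of $G_s^+$ is *tight* if $m^s_{ij}=1$ and *heavy* if $m^s_{ij}\ge2$. A *heavy component* is a connected component, with at least two vertices, of the graph of heavy edges. Consider the following conditions on $m|_U$, required for all $U\subseteq V$ and all $s\in\mathbb N^U$.

- **(C1)** $G_s^+$ is chordal.
- **(C2)** If $G_s^+$ is $2$-connected, it has at most one heavy component.
- **(C3)** If $|U|\ge4$, then $m^s$ is not equal to $1$ on the edges of a Hamiltonian cycle of $U$ and to $2$ on all other pairs.

**Theorem B.**

1. *Suppose $G$ is $2$-connected and $m$ has no free vertex. Then $m$ is free if and only if $G_s^+$ and $G_s^-$ are chordal for all $s\in\mathbb Z^V$. In that case $m$ is an ANN multiplicity. In particular, DiPasquale's conjecture holds.*
2. *A multiplicity with all $m_{ij}>0$ is free if and only if it satisfies (C1)–(C3).*

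Now let $A_{ij}=-A_{ji}$ be finite, possibly empty, subsets of $K$. Let $\mathcal A$ be the central arrangement consisting of $z=0$ and the hyperplanes $x_i-x_j=az$ for $a\in A_{ij}$. A finite arithmetic progression has one or two *middle terms*, according to the parity of its length.

**Theorem C.** *The arrangement $\mathcal A$ is free if and only if the multiplicity $m_{ij}=|A_{ij}|$ passes the test of Theorem A and every triangle $ijk$ of $G(m)$ satisfies one of the following conditions.*

- *(i) For some ordering of the three vertices, $A_{ij}+A_{jk}\subseteq A_{ik}$.*
- *(ii) The sets $A_{ij},A_{jk},A_{ki}$ are arithmetic progressions with a common difference, and $0$ is a middle term of $A_{ij}+A_{jk}+A_{ki}$.*

### Method

A translation-invariant polynomial is divisible by $(x_i-x_j)^r$ exactly when it lies in the monomial ideal $(x_i,x_j)^r$. We use this to turn the homological obstruction of [DiP16, DFMS] into a statement about monomials, and hence about the graphs $G_s^+$. Dirac's theorem on chordal graphs then produces a removable vertex.

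Some ingredients have precedents. The integrals in §3 are modelled on those in [FWY]. The level graph in §5 is analogous to the graph Francisco [Fr] attaches to a tetrahedral curve. Abe and Murai [AM] relate simple graphic arrangements to monomial ideals. Proposition 6.2 is a form of Nuida's theorem on signed-eliminable graphs [Nui], for which we give a short direct proof. None of the earlier classifications is used.

## 2. Standard facts

Write $|m|=\sum_{\{i,j\}}m_{ij}$.

- **Saito's criterion** [Zie]. Any $|V|$ homogeneous elements of $D(m)$ that are linearly independent over $S$ form a basis if and only if their degrees sum to $|m|$.
- **Localization** [ATW]. If $m$ is free, so is $m|_U$ for every $U\subseteq V$.
- **Blocks.** The multiplicity $m$ is free if and only if its restriction to every block of $G$ is free. Indeed, up to trivial factors the multiarrangement is the product of those of the blocks.

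We also use two facts about chordal graphs. A vertex is *simplicial* if its neighbours form a clique.

- **(D1)** If $X,Y$ are disjoint connected sets of vertices with no edge between them, then the vertices with a neighbour in both form a clique.
- **(D2)** If $Y$ is finite and nonempty, and the neighbours of $Y$ outside $Y$ form a clique, then $Y$ contains a simplicial vertex.

For (D1), two nonadjacent such vertices, joined by shortest paths through $X$ and through $Y$, would give an induced cycle of length at least four. Fact (D2) follows from Dirac's theorem [Dir] that a finite noncomplete chordal graph has two nonadjacent simplicial vertices. Both facts hold for infinite graphs, by passing to finite induced subgraphs.

## 3. Removing a vertex

Let $t$ be a new variable and put $u_j=t-x_j$. Thus $S[t]$ is a polynomial ring in $t$ and the $u_j$.

**Lemma 3.1.** *Let $n\in\mathbb N^V$ satisfy $m_{jk}\ge n_j+n_k-1$ whenever $n_j,n_k>0$, and put $N=\sum n_j$. For homogeneous $f\in D(m)$ there is $F\in S[t]$, homogeneous of the same degree and with $\deg_tF<N$, such that for all $j\ne k$*
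$$F-f_j\in(u_j^{n_j}),\qquad F-f_j\in(u_j,u_k)^{\min(m_{jk},\,n_j+n_k)}.$$

*Proof.* Expand everything in monomials $\mu$ in $t$ and the $u_j$. If $n_j,n_k>0$, then
$$f_j-f_k\in\big((u_j-u_k)^{n_j+n_k-1}\big)\subseteq(u_j^{n_j},u_k^{n_k}).$$
So $\mu$ has the same coefficient in all those $f_j$ for which $u_j^{n_j}\nmid\mu$. Give $\mu$ this coefficient in $F$, or coefficient $0$ if there is no such $j$. Then reduce $F$ modulo $\prod u_j^{n_j}$, which is monic in $t$ over $S$. This gives the degree bound and the first inclusion.

A monomial of $F-f_j$ outside $(u_j,u_k)^{m_{jk}}$ also occurs in $F-f_k$. It is therefore divisible by $u_j^{n_j}u_k^{n_k}$. This gives the second inclusion. ∎

**Proof of Theorem A(1).** By localization, it suffices to assume that $m'$ is free and construct a basis of $D(m)$. Let $\mathbf 1,f^1,\dots,f^r$ be a homogeneous basis of $D(m')$, where $r=|V|-2$. For $j\ne v$ put $n_j=m_{vj}-c$, and set
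$$N=\sum_{j\ne v}n_j,\qquad \Pi(t)=\prod_{j\ne v}(t-x_j)^{n_j}.$$
Lemma 3.1 applies to $m'$ and $n$. For each $f=f^p$ it gives a polynomial $F$ not involving $x_v$.

We construct $\tilde f\in D(m)$ of degree $\deg f+c$ and $\eta\in D(m)$ of degree $N+c$, such that $\mathbf 1,\tilde f^1,\dots,\tilde f^r,\eta$ are independent. Their degrees sum to $|m'|+N+(r+1)c=|m|$, so Saito's criterion will finish the proof.

If $c=0$, extend $f$ by $\tilde f_v=F(x_v)$. Put $\eta_v=\Pi(x_v)$ and $\eta_j=0$ for $j\ne v$. These elements lie in $D(m)$ and are clearly independent.

If $c\ge1$, put $\tilde f_v=\eta_v=0$, and for $j\ne v$ put
$$\tilde f_j=c\int_{x_v}^{x_j}(t-x_v)^{c-1}\big(f_j-F(t)\big)\,dt,\qquad \eta_j=\int_{x_v}^{x_j}(t-x_v)^{c-1}\Pi(t)\,dt .$$
The integral from $x_k$ to $x_j$ of an element of $(t-x_j,t-x_k)^e$ is divisible by $\alpha_{jk}^{e+1}$. Hence $\tilde f_j$ and $\eta_j$ are divisible by $\alpha_{jv}^{c+n_j}=\alpha_{jv}^{m_{vj}}$. For $j,k\ne v$ we have
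$$\tilde f_j-\tilde f_k=(x_k-x_v)^c(f_j-f_k)+c\int_{x_k}^{x_j}(t-x_v)^{c-1}(f_j-F)\,dt,$$
$$\eta_j-\eta_k=\int_{x_k}^{x_j}(t-x_v)^{c-1}\Pi\,dt .$$
Removability gives $m_{jk}\le n_j+n_k+1$. So if $m_{jk}>0$, both $f_j-F$ and $\Pi$ lie in $(u_j,u_k)^{m_{jk}-1}$. Therefore $\tilde f,\eta\in D(m)$.

For independence, fix $k\ne v$. Evaluate the functionals $h\mapsto h_j-h_k$ (for $j\ne k,v$) and $h\mapsto h_k-h_v$ on $\tilde f^1,\dots,\tilde f^r,\eta$. All these functionals kill $\mathbf 1$. Regard the entries of the resulting square matrix as polynomials in $x_v$.

The first $r$ rows have degree at most $c$. In them the coefficient of $x_v^c$ is $(-1)^c(f_j^p-f_k^p)$ in column $p$, and $0$ in the last column. The last row has degree at most $N+c$. Its last entry $\eta_k$ has degree exactly $N+c$, since its leading coefficient is a beta integral up to sign. As $\det(f_j^p-f_k^p)\ne0$, the whole determinant is nonzero. ∎

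## 4. Obstructions to freeness

Let $\partial=\sum_i\partial_i$, where $\partial_i=\partial/\partial x_i$, and let $R=\ker\partial=K[\alpha_{ij}]$. For each $i$ we have $S=R[x_i]$, and $\partial$ is differentiation in $x_i$ over $R$. Put $I_{ij}=(x_i,x_j)=(x_i,\alpha_{ij})$, with $I_{ij}^e=S$ for $e\le0$. Then $\partial$ maps $I_{ij}^e$ onto $I_{ij}^{e-1}$.

**Lemma 4.1.** *Let $m$ be free. Let $E_i\in S$ and $H_{ij}=-H_{ji}\in S$ satisfy, for all distinct $i,j,k$,*

- *(a) $\partial H_{ij}\equiv E_i-E_j \pmod{I_{ij}^{m_{ij}-1}}$;*
- *(b) $H_{ij}+H_{jk}+H_{ki}\in I_{ij}^{m_{ij}}+I_{jk}^{m_{jk}}+I_{ki}^{m_{ki}}$.*

*Then there are $F_i\in S$ with $\partial F_i=E_i$ and $F_i-F_j\equiv H_{ij}\pmod{I_{ij}^{m_{ij}}}$.*

*Proof.* After subtracting differences of antiderivatives of the $E_i$, we may assume $E=0$. After changing each $H_{ij}$ by an element of $I_{ij}^{m_{ij}}$, we may assume $H_{ij}\in R$.

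We claim that
$$R\cap\big(I_{12}^{m_{12}}+I_{23}^{m_{23}}+I_{31}^{m_{31}}\big)\subseteq J:=\big(\alpha_{12}^{m_{12}},\alpha_{23}^{m_{23}},\alpha_{31}^{m_{31}}\big)R. \tag{1}$$
Comparing coefficients in the remaining variables $x_l-x_1$, we may assume $V=\{1,2,3\}$. Let $\varphi$ be an element of degree $d$ on the left. Put $\sigma_1=\max(0,d+1-m_{23})$, and define $\sigma_2,\sigma_3$ cyclically. The operator $\partial_1^{\sigma_1}$ kills the degree $d$ part of $I_{23}^{m_{23}}$, and similarly for the other two indices. So $\Delta=\partial_1^{\sigma_1}\partial_2^{\sigma_2}\partial_3^{\sigma_3}$ kills $\varphi$.

Let $T=K[\partial_1,\partial_2,\partial_3]/(\partial)$, a polynomial ring in two variables. Differentiation pairs $T_d$ perfectly with $R_d$. The annihilator of $(\alpha_{23}^{m_{23}}R)_d$ contains $(\partial_1^{\sigma_1}T)_d$, and equals it by a dimension count. The $\partial_i$ are pairwise coprime in $T$, so the annihilator of $J_d$ is $(\Delta T)_d$. This space kills $\varphi$. Hence $\varphi\in J$, which proves (1).

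Return to general $V$ and consider the exact sequence
$$0\to D(m)\cap R^V\to R^V\to\bigoplus_{ij\in G}R/(\alpha_{ij}^{m_{ij}})\to Q\to0,$$
where the middle map takes differences along oriented edges. The first module is free over $R$, because its extension to $S=R[x_i]$ is $D(m)$. Thus $Q$ has projective dimension at most $2$. By the Auslander–Buchsbaum formula, its associated primes have height at most $2$.

Let $\mathfrak p$ be a prime of height at most $2$. Only the edges with $\alpha_{ij}\in\mathfrak p$ survive localization at $\mathfrak p$, and they form a forest or a single triangle. The class of $H$ vanishes in $Q_{\mathfrak p}$: this is automatic for a forest, and follows from (b) and (1) for a triangle. Hence the class of $H$ vanishes in $Q$. This gives the required $F\in R^V$. ∎

**Proposition 4.2.** *Every free multiplicity satisfies (C1)–(C3).*

*Proof.* By localization we may restrict to any subset of $V$. For $s\in\mathbb N^V$, the monomial $x^s$ lies outside $I_{ij}^{m_{ij}}$ exactly when $ij\in G_s^+$. It lies outside $I_{ij}^{m_{ij}-1}$ exactly when $ij$ is heavy. Write $e_i$ for the unit vectors.

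*(C1).* Suppose $G_s^+$ is a cycle of length at least four through all of $V$. If a vertex $i$ is on no tight edge, raising $s_i$ by one leaves the graph unchanged. So we may assume that every vertex is on a tight edge.

Fix an edge $ab$. Put $H_{ab}=-H_{ba}=x^s$, and let all other $H_{pq}$ be zero. Condition (b) holds because every triple contains a non-edge of $G^+_s$.

Suppose $s_i>0$. The heavy edges for $s-e_i$ belong to the cycle. They do not include a tight edge at a vertex nonadjacent to $i$, so they form a forest. Choose $\lambda^i\in K^V$ such that, on each edge $pq$ of this forest, $\lambda^i_p-\lambda^i_q$ is the coefficient of $x^{s-e_i}$ in $\partial H_{pq}$. Then $E=\sum_{s_i>0}x^{s-e_i}\lambda^i$ satisfies (a).

Take $F$ from Lemma 4.1. The coefficient of $x^s$ in $F_p-F_q$ is $1$ on the edge $ab$ and $0$ on the other edges of the cycle. Summing around the cycle gives a contradiction.

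*(C2).* Suppose $G_s^+$ is $2$-connected and has distinct heavy components $A\ni a$ and $B\ni b$. Put $H=0$. Put $E_i=x^s$ for $i\in A$ and $E_i=0$ otherwise. Lemma 4.1 applies and gives $F$. For each $r\in\mathbb N^V$, the coefficient of $x^r$ in $F_p$ is constant as $p$ ranges over a component of $G_r^+$.

The graph $G_{s+e_i}^+$ contains the connected graph $G_s^+-i$ and all heavy edges of $G_s^+$. So it connects $a$ to $b$. Hence $F_a$ and $F_b$ have the same coefficient of $x^{s+e_i}$ for every $i$. Then $\partial F_a=x^s$ and $\partial F_b=0$ have the same coefficient of $x^s$, which is absurd.

*(C3).* Suppose the excluded configuration occurs on $V$, with $\ell=|V|\ge4$. Put $n_i=s_i+1$ and $N=\sum n_i$. Then $m_{jk}=n_j+n_k-1$ on the cycle and $m_{jk}=n_j+n_k$ elsewhere.

Let $f\in D(m)\setminus S\mathbf 1$ be homogeneous, and take $F$ from Lemma 3.1. Since $F(x_j)=f_j$, the derivative $F'=dF/dt$ is nonzero. We can write $F'=q\prod u_j^{n_j-1}$. For a pair $jk$ off the cycle we have $F'\in(u_j,u_k)^{n_j+n_k-1}$, and so $q\in(u_j,u_k)$. The cycle has no triangle, so every monomial of $q$ involves at least $\ell-2$ of the $u_j$. Therefore
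$$\deg f\ge1+(N-\ell)+(\ell-2)=N-1.$$
But $|m|=(\ell-1)N-\ell<(\ell-1)(N-1)$. This contradicts Saito's criterion. ∎

**Lemma 4.3.** *Let $m$ be free. Let $V=V_1\cup V_2$, where $V_1\cap V_2=\{a,b\}$ is an edge of $G$ and every edge lies in $V_1$ or in $V_2$. Then for $r=1$ or $r=2$ there is a homogeneous $f\in D(m|_{V_r})$ with $f_a-f_b=\alpha_{ab}^{m_{ab}}$.*

*Proof.* Extend all scalars to $S$. Let $\mathfrak b_r$ be the homogeneous ideal of all quotients $(f_a-f_b)/\alpha_{ab}^{m_{ab}}$ with $f\in D(m|_{V_r})$. There is an exact sequence
$$0\to D(m)\to D(m|_{V_1})\oplus D(m|_{V_2})\to D(m|_{\{a,b\}})\to S/(\mathfrak b_1+\mathfrak b_2)\to0 .$$
The first three terms are free, so the associated primes of the last have height at most $2$.

Let $\mathfrak p$ have height at most $2$. For at least one $r$, the edges $e$ in $V_r$ with $\alpha_e\in\mathfrak p$ form a forest $\Phi$. The vertices $a,b$ lie in different components of $\Phi-ab$, since a path between them would put $ab$ in $\Phi$ and close a cycle. Define $f$ to be $\alpha_{ab}^{m_{ab}}\prod_{\alpha_e\notin\mathfrak p}\alpha_e^{m_e}$ on the component of $a$, and $0$ on the rest of $V_r$. Then $f\in D(m|_{V_r})$, so $\mathfrak b_r\not\subseteq\mathfrak p$.

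It follows that $\mathfrak b_1+\mathfrak b_2=S$. By homogeneity, one of the two ideals is $S$. ∎

## 5. Multiplicities without a free vertex are balanced

Let $L$ be $\mathbb N$ or $\mathbb Z$. The *level graph* has vertex set $V\times L$. Distinct vertices $(i,p)$ and $(j,q)$ are adjacent if $i=j$ or $p+q<m_{ij}$.

Given $Y\subseteq V$ and $s\in L^Y$, write $\hat Y=\{(y,s_y):y\in Y\}$. The *boundary* of $\hat Y$ is the set of its neighbours other than the vertices $(y,p)$ with $y\in Y$ and $p\ge s_y$. In the next lemma $m$ may take negative values.

**Lemma 5.1.** *Suppose $G_s^+$ is chordal for every $s\in L^V$.*

1. *The level graph is chordal.*
2. *Let $Y\neq\emptyset$ and $s\in L^Y$. Suppose that $m^s\le1$ on $Y$ and that the boundary of $\hat Y$ is a clique. Then some $y\in Y$ satisfies $g(y;j,k)\le2s_y+1$ whenever $m_{yj}-s_y-1$ and $m_{yk}-s_y-1$ lie in $L$.*

*In particular, for $L=\mathbb N$ and $s=0$ on $Y$, the vertex $y$ is free.*

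*Proof.* The closed neighbourhoods of $(i,p)$ and $(i,q)$ are nested. So an induced cycle of length at least four uses each $i$ at most once, and is an induced cycle of some $G_s^+$. This proves (1).

For (2), delete the vertices $(y,p)$ with $y\in Y$ and $p>s_y$. By (D2), some $(y,s_y)$ is simplicial in what remains. Its neighbours $(j,m_{yj}-s_y-1)$ and $(k,m_{yk}-s_y-1)$ were not deleted, because $m^s\le1$ on $Y$. Their adjacency is the stated inequality. ∎

**Proposition 5.2.** *Suppose that $G$ is $2$-connected and cannot be disconnected by deleting two vertices. Suppose that $m$ satisfies (C1) and (C2) and has no free vertex. Then:*

1. *for every $s\in\mathbb N^V$ there is at most one heavy component;*
2. *$m$ is balanced.*

*Proof.* We use the level graph with $L=\mathbb N$.

(1) Suppose $s$ has two heavy components $A$ and $B$, and choose such an $s$ with $\sum s_i$ minimal. Lowering $s_i$ by one makes the tight edges at $i$ heavy and creates no other heavy edge. Minimality therefore gives:

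$(*)$ If $s_i>0$, then for each of $A$ and $B$, the vertex $i$ belongs to it or is adjacent to it in $G_s^+$.

Two disjoint $A$–$B$ paths in $G_s^+$, together with heavy paths inside $A$ and $B$, would form a cycle whose vertex set violates (C2). By Menger's theorem, some vertex $z$ meets all $A$–$B$ paths. We may assume $z\notin B$. Let $Z$ be the component of $G_s^+-z$ containing $B$, and let $Y$ be a component meeting $A-z$. Then $Z\cap A=\emptyset$.

Put $\Sigma=\{i\ne z:s_i>0\}$. By $(*)$ we have $\Sigma\subseteq Z$, so $s=0$ on $Y$. For $y\in Y$ and $i\notin Y\cup\{z\}$ we have $m_{yi}\le s_i$. Thus $\Sigma\cup\{z\}$ separates $Y$ from $Z\setminus\Sigma$ in $G$. Since $|Z|\ge2$, the connectivity hypothesis forces $|\Sigma|\ge2$. By $(*)$ each $i\in\Sigma$ has a neighbour in $A$, and this neighbour can only be $z$. Hence
$$z\in A,\qquad m_{iz}=s_i+s_z+1\quad(i\in\Sigma).$$

Let $s'=s+e_z-\sum_{i\in\Sigma}e_i$, which has a smaller sum than $s$. Take $p\in Z$ and $q\notin Z$. If $q\ne z$, then $m^s_{pq}\le0$, so $m^{s'}_{pq}\le1$. Also $m^{s'}_{pz}\le m^s_{pz}\le1$. So no heavy edge for $s'$ leaves $Z$, while the heavy edges of $B$ remain heavy. By minimality, $s'$ has no heavy edge outside $Z$. Therefore
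$$m\le1\text{ on }Y,\qquad m_{yz}\le s_z+2\quad(y\in Y).$$

The boundary of the connected set $\hat Y=Y\times\{0\}$ consists of some vertices $(i,p)$ with $i\in\Sigma$ and $p<s_i$, and some vertices $(z,q)$ with $q\le s_z+1$. Those of the first kind have a neighbour in the connected set $\hat Z=\{(i,s_i):i\in Z\}$, which has no edge to $\hat Y$. By (D1) they form a clique. Each is also adjacent to those of the second kind, since $p+q\le s_i+s_z<m_{iz}$. So the boundary is a clique, and Lemma 5.1 gives a free vertex. This is a contradiction.

(2) Suppose $g(v;j,k)\le-2$. Put $s_j=m_{vj}$ and $s_k=m_{vk}$, and for all other $i$ put
$$s_i=\max(0,\ m_{ij}-s_j-1,\ m_{ik}-s_k-1).$$
Then $\{j,k\}$ is a heavy component. By (1), $jk$ is the only heavy edge.

Let $W=\{i\ne j,k: m_{ij}\le s_j,\ m_{ik}\le s_k\}$. This set contains $v$, and $s=0$ on it. Every vertex outside $W\cup\{j,k\}$ is adjacent to $j$ or $k$ in $G_s^+$. Let $Y$ be a component of $G[W]$. Then $m\le1$ on $Y$.

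The sets $\hat Y=Y\times\{0\}$ and $X=\{(j,s_j),(k,s_k)\}$ are connected and have no edge between them. A boundary vertex $(i,p)$ of $\hat Y$ has $i\notin W$. It also has $p\le s_i$, since no heavy edge meets $Y$. So it has a neighbour in $X$. By (D1) the boundary is a clique, and Lemma 5.1 again gives a free vertex, a contradiction. ∎

**Proposition 5.3.** *Let $m$ be free and $G$ be $2$-connected. If some pair of vertices disconnects $G$, then $m$ has a free vertex.*

*Proof.* We use induction on $|V|$. Let $\{a,b\}$ disconnect $G$. The graph $G$ is chordal by (C1), so $ab$ is an edge by (D1). Write $V=V_1\cup V_2$ as in Lemma 4.3, with $|V_1|,|V_2|\ge3$. Say that the element $f$ of that lemma exists on $V_1$. The graph $G[V_1]$ is $2$-connected, because a path through $V_2$ can be replaced by the edge $ab$.

We have $D(m|_{V_1})=Sf\oplus D^0$, where $D^0$ consists of the elements $h$ with $h_a=h_b$. Let $m^\circ$ be obtained from $m|_{V_1}$ by adding a large integer $e$ to $m_{ab}$. Then $D(m^\circ)=S\alpha_{ab}^ef\oplus D^0$ is free, and $m^\circ$ is not balanced. By induction, or by Propositions 4.2 and 5.2, $m^\circ$ has a free vertex $v$. Since $e$ is large, $v\ne a,b$.

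All neighbours of $v$ in $G$ lie in $V_1$. To see that $v$ is free for $m$, it remains to check the pair $a,b$ when both are neighbours of $v$. In that case
$$(\alpha_{av}+\alpha_{vb})^{m_{ab}}=f_a-f_b\in(\alpha_{av}^{m_{av}},\alpha_{vb}^{m_{vb}}).$$
In characteristic zero this forces $m_{ab}\ge m_{av}+m_{vb}-1$, that is, $g(v;a,b)\le1$. ∎

## 6. Finding a removable vertex

In this section $w$ is any symmetric integer function on the pairs of $V$. We define $w^s$, $g$ and $G_s^\pm$ for $w$ as we did for $m$. Replacing $(w,s)$ by $(-w,-s)$ exchanges $G_s^+$ and $G_s^-$.

**Lemma 6.1.** *If no graph $G_s^\pm$, $s\in\mathbb Z^V$, has an induced $4$-cycle, then for all distinct $a,b,c,d$*
$$|w_{ab}+w_{cd}-w_{ac}-w_{bd}|\le2. \tag{2}$$
*The same inequality then holds for every $w^s$.*

*Proof.* Put $M_1=w_{ab}+w_{cd}$, $M_2=w_{ac}+w_{bd}$ and $M_3=w_{ad}+w_{bc}$. Their differences do not change when $w$ is replaced by $w^s$. Suppose $M_1\ge M_2+3$. Then $M_3\ge M_2+2$ or $M_3\le M_1-2$. After negating $w$ and exchanging $b,c$ if necessary, assume the former.

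Put $s_c=w_{ac}-s_a$ and $s_d=w_{bd}-s_b$, so that $w^s_{ac}=w^s_{bd}=0$. Choose $s_a-s_b$ so that $w^s_{ad}=1$. Then shift $s_a$ and $s_b$ together so that $w^s_{ab}\in\{1,2\}$. Now $w^s_{cd}\ge1$ and $w^s_{bc}\ge1$. Thus $abcd$ is an induced cycle of $G_s^+$, a contradiction. ∎

**Proposition 6.2.** *Let $|V|\ge3$, and suppose that all graphs $G_s^\pm$, $s\in\mathbb Z^V$, are chordal. Then there are $v\in V$ and $c\in\mathbb Z$ with $|g(v;j,k)-2c|\le1$ for all $j,k$.*

*Proof.* A *frame* for $w$ is a triple $(j,k,s)$ such that
$$w^s_{jk}\ge1,\qquad\max(w^s_{ij},w^s_{ik})=0\quad(i\ne j,k).$$
Any integers $s_j,s_k$ with $s_j+s_k<w_{jk}$ extend uniquely to a frame. The set $\{j,k\}$ is a component of $G_s^+$. Any other component with at least two vertices is called an *island*. If $yy'$ is an edge of an island, then (2) gives
$$w^s_{yy'}=1,\qquad w^s_{yj}=w^s_{yk}=w^s_{y'j}=w^s_{y'k}=0. \tag{3}$$

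**Claim.** *In a frame, every component $Y\ne\{j,k\}$ of $G_s^+$ contains a vertex $y$ with $g(y;a,b)\le2s_y+1$ for all $a,b$.*

To prove this, use the level graph with $L=\mathbb Z$. By (3), $w^s\le1$ on $Y$. Every boundary vertex $(i,p)$ of $\hat Y$ has $p<s_i$. By the definition of a frame, it therefore has a neighbour in $X=\{(j,s_j),(k,s_k)\}$. The boundary is a clique by (D1), and Lemma 5.1 proves the claim.

*Case 1: some frame for $w$ or $-w$ has an island.* Choose an island $I$ of least size among both signs. After negating and shifting $w$, we may assume that $I$ belongs to a frame $(j,k,0)$ for $w$. The claim gives $v\in I$ with $g(v;a,b)\le1$ for all $a,b$. We show that also $g(v;a,b)\ge-1$.

First,
$$w_{yi}\ge-1\qquad(y\in I,\ i\notin I). \tag{4}$$
For $i\in\{j,k\}$ this follows from (3). Otherwise choose a neighbour $y'\in I$ of $y$ and a vertex $l\in\{j,k\}$ with $w_{il}=0$. Then (2) and (3) give
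$$w_{yi}=w_{yi}+w_{y'l}\ge w_{yy'}+w_{il}-2=-1.$$

Let $v'\in I$ be a neighbour of $v$. Put $\lambda_{v'}=1$ and $\lambda_j=0$, and for all other $i$ put $\lambda_i=\min(w_{iv'}-1,\,w_{ij})$. Then $(v',j,-\lambda)$ is a frame for $-w$, and its graph is $G_\lambda^-$. We have
$$\lambda_v=0,\qquad\lambda_y\le0\ \ (y\in I-v'),\qquad\lambda_i\le-1\ \ (i\notin I\cup\{j\}).$$
By (4), no edge of $G_\lambda^-$ joins $I-v'$ to a vertex outside $I\cup\{j\}$. Since $\{v',j\}$ is itself a component, the component of $v$ lies in $I-v'$. By minimality of $I$, that component is $\{v\}$. The claim for $-w$ now gives $g(v;a,b)\ge-1$ for all $a,b$.

*Case 2: no frame for $w$ or $-w$ has an island.* Suppose $g(v;j,k)\le2c-1$. The frame with $s_j=w_{vj}-c$ and $s_k=w_{vk}-c$ has $s_v=c$, and $\{v\}$ is a component. By the claim, all values of $g$ at $v$ are at most $2c+1$. Symmetrically, if one value at $v$ is at least $2c+1$, then all are at least $2c-1$.

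Suppose the proposition fails. For each $v$, let $c_v$ be the largest integer such that all values of $g$ at $v$ are at least $2c_v-1$. Some value at $v$ is then at most $2c_v$, and some value is at least $2c_v+2$. By the preceding paragraph, the minimum is exactly $2c_v$ and the maximum is exactly $2c_v+2$.

Put $\omega_{ij}=w_{ij}-c_i-c_j-1$, and let $g_\omega$ be the function $g$ formed from $\omega$. At every vertex, $g_\omega$ takes values in $\{-1,0,1\}$ and attains both $1$ and $-1$. Since $2\omega_{ij}=g_\omega(i;j,k)+g_\omega(j;i,k)$, we have $|\omega_{ij}|\le1$. Choose a pair with $\omega_{vv'}=\sigma\ne0$. For any third vertex $i$, the bounds on $g_\omega$ in the triple $v,v',i$ give
$$\omega_{vi}=\omega_{v'i}\in\{0,\sigma\},\qquad g_\omega(v;v',i)=\sigma .$$

Choose $j,k$ with $g_\omega(v;j,k)=-\sigma$. Then $j,k\ne v'$, and $\omega_{jk}=\sigma+\omega_{vj}+\omega_{vk}$. This forces $\omega_{jk}=\sigma$ and $\omega_{vj}=\omega_{vk}=0$. So $\omega-\sigma$ equals $-\sigma$ on the cycle $vjv'k$ and $0$ on its diagonals. But $\omega-\sigma=w^s$ for $s_i=c_i+(1+\sigma)/2$. This contradicts chordality. ∎

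**Corollary 6.3.** *Let $m$ be a multiplicity with $|V|\ge3$ and no free vertex. If all $G_s^\pm$, $s\in\mathbb Z^V$, are chordal, then $m$ has a removable vertex. Moreover $m_{ij}=n_i+n_j+\varepsilon_{ij}$ with $n_i\in\mathbb N$ and $|\varepsilon_{ij}|\le1$.*

*Proof.* Take $v$ and $c$ from Proposition 6.2. Since $v$ is not free, $c\ge1$. Put $n_v=c$, put $n_j=m_{vj}-c$ for $j\ne v$, and let $\varepsilon=m^n$. Then $\varepsilon_{vj}=0$ and $\varepsilon_{jk}=2c-g(v;j,k)$, so $|\varepsilon|\le1$. Hence all values of $g$ at $j$ are at most $2n_j+3$. Since $j$ is not free, $n_j\ge0$. Thus $v$ is removable of level $c$. ∎

## 7. Proofs of Theorems A and B

**Lemma 7.1.** *Under the hypotheses of Proposition 5.2 together with (C3), all graphs $G_s^\pm$, $s\in\mathbb Z^V$, are chordal.*

*Proof.* By Proposition 5.2, $m$ is balanced. Call an induced cycle of length at least four a *hole*.

Suppose $G_s^+$ has a hole. As in §4, raise $s$ until each vertex $v$ of the hole is on a tight edge $va$ of the hole. Let $b$ be the other neighbour of $a$ on the hole. Then
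$$-1\le g(v;a,b)=2s_v+m^s_{va}+m^s_{vb}-m^s_{ab}\le2s_v .$$
So $s\ge0$ on the hole, contradicting (C1).

Suppose $G_s^-$ has a hole with vertex set $U$. If $a,b$ are the neighbours of $v$ on it, then $-1\le g(v;a,b)\le2s_v-2$. So $s\ge1$ on $U$. Put $r_i=s_i-1$ for $i\in U$, and take $r_i$ very large elsewhere. The heavy edges for $r$ are exactly the pairs in $U$ off the cycle. If $|U|=4$, this contradicts Proposition 5.2(1).

Thus no $G_s^\pm$ has an induced $4$-cycle, and (2) holds for $m$. Number the hole cyclically. If $ij$ is a non-edge of the hole, so is $\{i+1,j+1\}$, and
$$m^s_{ij}+m^s_{i+1,j+1}\ge0,\qquad m^s_{i,i+1}+m^s_{j,j+1}\le-2 .$$
By (2) both are equalities. Hence $m^s$ is $-1$ on the cycle and $0$ on the other pairs of $U$. Then $m^r$ violates (C3). ∎

**Proof of Theorem A(2).** Let $m$ be free with $G$ $2$-connected, and suppose there is no free vertex. By Propositions 4.2 and 5.3, the hypotheses of Lemma 7.1 hold. Corollary 6.3 then gives a removable vertex.

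In the last assertion of Theorem A, necessity follows by localization. Sufficiency follows by induction on $|V|$, using part (1) and the decomposition into blocks. ∎

**Proof of Theorem B.** (1) If $m$ is free, we have just seen that all $G_s^\pm$ are chordal. By Proposition 5.2(2) and Corollary 6.3, $m$ is an ANN multiplicity. Conversely, chordality of all $G_s^\pm$ passes to subsets of $V$. By Corollary 6.3, every subset with at least three vertices has a removable vertex. So $m$ is free by Theorem A.

(2) Necessity is Proposition 4.2. Conversely, (C1)–(C3) pass to subsets, and a complete graph cannot be disconnected by deleting vertices. By Lemma 7.1 and Corollary 6.3, every subset with at least three vertices has a removable vertex. Apply Theorem A. ∎

## 8. Free deformations: proof of Theorem C

We use two published criteria. Let $H$ be a hyperplane of a central arrangement.

- The arrangement is free if and only if its Ziegler multirestriction to $H$ is free and its localizations at all codimension-three flats contained in $H$ are free ([Zie] and the main theorem of [AY]).
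- In rank three, it is free if and only if the second Betti number $b_2$ of its deconing along $H$ equals the product of the two exponents of that multirestriction [Yos].

Take $H=\{z=0\}$. The multirestriction of $\mathcal A$ is $m_{ij}=|A_{ij}|$. Each relevant localization is the cone over two or three parallel classes of lines. With two classes it is free by the second criterion. Three classes come from a triangle of $G(m)$. So it remains to prove that the cone over a triangle is free exactly when (i) or (ii) holds.

Label the triangle so that $A=A_{ij}$, $B=A_{jk}$ and $C=A_{ik}$ have sizes $a,b,c$ with $c\ge a,b$. Put $\kappa=a+b-c$, so that $\kappa\le\min(a,b)$. Call a pair in $A\times B$ *good* if its sum lies in $C$, and *bad* otherwise. Let $\beta$ be the number of bad pairs. Good pairs correspond to triple points, so
$$b_2=ab+bc+ca-(ab-\beta)=c(a+b)+\beta .$$

If $\kappa\le1$, Theorem A gives exponents $(c,a+b)$. So the cone is free exactly when $A+B\subseteq C$. In characteristic zero we have $|A+B|\ge a+b-1$, so condition (i) can occur only in this case.

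If $\kappa\ge2$, put $h=\lfloor\kappa/2\rfloor$, so that $1\le h\le\min(a,b)-1$. The vertex $j$ is removable of level $h$, and the exponents are $(c+h,\,a+b-h)$. So the cone is free exactly when
$$\beta=h(\kappa-h). \tag{5}$$

**Condition (ii) implies freeness.** Normalize $A=\{0,\dots,a-1\}$ and $B=\{0,\dots,b-1\}$. Condition (ii) says that $C=\{r,\dots,r+c-1\}$, where $r$ is an integer with
$$|2r-\kappa+1|\le1. \tag{6}$$
If $\kappa\le1$, this gives $A+B\subseteq C$. If $\kappa\ge2$, it gives $\beta=\binom{r+1}2+\binom{\kappa-r}2=h(\kappa-h)$.

**Equation (5) implies (ii).** This is an equality case of Pollard's inequality; compare [NOOS]. We give a direct proof.

Choose a total order on the additive group of $K$ compatible with addition. List $A$ as $p_0<\dots<p_{a-1}$ and $B$ as $q_0<\dots<q_{b-1}$. Identify $A\times B$ with the grid of index pairs $(x,y)$, ordered coordinatewise and ranked by $x+y$. Sums increase strictly along chains, so a chain contains at most $c$ good pairs.

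From a rectangle we can remove a chain consisting of the first column and last row, or a chain consisting of the first row and last column. Do this $h$ times, starting from the whole grid. The $l$-th chain has $a+b+1-2l$ elements, so it contains at least $\kappa+1-2l$ bad pairs. These bounds sum to $h(\kappa-h)$. By (5), the remaining rectangle has no bad pair.

If $e$ of the chains are of the first kind, the remaining rectangle is
$$[e,\ a-1-h+e]\times[h-e,\ b-1-e].$$
As $e$ runs from $0$ to $h$, these rectangles cover all points with $h\le x+y\le a+b-2-h$. So every bad pair lies in the lowest $h$ ranks or the highest $h$ ranks. Each of these two corners has $\binom{h+1}2$ points.

If $\kappa=2h+1$, then (5) says that all corner points are bad.

If $\kappa=2h$, then exactly $h$ corner points are good. There are $c-1$ ranks between the corners, so these $h$ points form an antichain. Since $2h\le\min(a,b)$, every point of the lower corner lies below every point of the upper corner. So the antichain lies in a single corner. The only antichain of size $h$ in a corner is its longest rank.

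In both cases, the good pairs are exactly those of ranks $r,\dots,r+c-1$, for some $r\le h$ satisfying (6). Along any maximal chain, their sums list $C$ in increasing order. So the sum is constant on each good rank. This gives
$$p_{x+1}-p_x=q_{y+1}-q_y\quad\text{whenever }x+y+1\text{ is a good rank}.$$

For $0\le x\le a-2$, take $y=\max(0,r-x-1)$. Then $y\le b-2$, and the rank $x+y+1$ is good. If $x\le a-3$, the rank $x+y+2$ is good as well, because $c\ge2$ and $r+c-1\ge a-1$. Hence consecutive gaps of $A$ are equal, and they equal a gap of $B$. The same holds with $A$ and $B$ exchanged.

So $A$ and $B$ are arithmetic progressions with a common difference, and $C$ consists of the sums of ranks $r,\dots,r+c-1$. Together with (6), this is condition (ii). ∎

## References

- **[Abe07]** T. Abe, Free and non-free multiplicity on the deleted $A_3$ arrangement, *Proc. Japan Acad. Ser. A* 83 (2007), 99–103.
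- **[Abe11]** T. Abe, On the conjecture of Athanasiadis related to freeness of a family of hyperplane arrangements, arXiv:1110.0303.
- **[AM]** T. Abe, S. Murai, Residue ideals of hyperplane arrangements, arXiv:2606.16091.
- **[ANN]** T. Abe, K. Nuida, Y. Numata, Signed-eliminable graphs and free multiplicities on the braid arrangement, *J. London Math. Soc.* 80 (2009), 121–134.
- **[ATT]** T. Abe, T. N. Tran, S. Tsujie, Vertex-weighted digraphs and freeness of arrangements between Shi and Ish, arXiv:2108.02518.
- **[ATW]** T. Abe, H. Terao, M. Wakefield, The Euler multiplicity and addition-deletion theorems for multiarrangements, *J. London Math. Soc.* 77 (2008), 335–348.
- **[AY]** T. Abe, M. Yoshinaga, Free arrangements and coefficients of characteristic polynomials, *Math. Z.* 275 (2013), 911–919.
- **[Ath]** C. A. Athanasiadis, On free deformations of the braid arrangement, *European J. Combin.* 19 (1998), 7–18.
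- **[DFMS]** M. DiPasquale, C. A. Francisco, J. Mermin, J. Schweig, Free and non-free multiplicities on the $A_3$ arrangement, arXiv:1609.00337.
- **[DiP16]** M. DiPasquale, Generalized splines and graphic arrangements, *J. Algebraic Combin.*, doi:10.1007/s10801-016-0704-8.
- **[DiP18]** M. DiPasquale, Inequalities for free multi-braid arrangements, *Proc. Japan Acad. Ser. A* 94 (2018), 36–41; arXiv:1705.02409.
- **[Dir]** G. A. Dirac, On rigid circuit graphs, *Abh. Math. Sem. Univ. Hamburg* 25 (1961), 71–76.
- **[ER]** P. H. Edelman, V. Reiner, Free hyperplane arrangements between $A_{n-1}$ and $B_n$, *Math. Z.* 215 (1994), 347–365.
- **[Fr]** C. A. Francisco, Tetrahedral curves via graphs and Alexander duality, arXiv:math/0605588.
- **[FWY]** M. Feigin, Z. Wang, M. Yoshinaga, Integral expressions for derivations of multiarrangements, arXiv preprint, 2023.
- **[LWZ]** W. Liang, S. Wang, Y. Zhou, Nice partitions, supersolvability, and freeness in deformations of graphic arrangements, arXiv:2609.39407.
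- **[NOOS]** E. Nazarewicz, M. O'Brien, M. O'Neill, C. Staples, Equality in Pollard's theorem on set addition of congruence classes, *Acta Arith.* 127 (2007), 1–15.
- **[Nui]** K. Nuida, A characterization of signed graphs with generalized perfect elimination orderings, *Discrete Math.* 310 (2010), 819–831.
- **[Ter]** H. Terao, Multiderivations of Coxeter arrangements, *Invent. Math.* 148 (2002), 659–674.
- **[Wak]** A. Wakamiko, On the exponents of 2-multiarrangements, *Tokyo J. Math.* 30 (2007), 99–116.
- **[Yos]** M. Yoshinaga, On the freeness of 3-arrangements, *Bull. London Math. Soc.* 37 (2005), 126–134.
- **[Zie]** G. M. Ziegler, Multiarrangements of hyperplanes and their freeness, *Contemp. Math.* 90 (1989), 345–359.
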